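\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\tl}{\tilde{\ell}^{1}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
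\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Viscous traveling waves without surface tension]{Traveling wave solutions to the free boundary incompressible Navier-Stokes equations without surface tension: sharp summability and the no-slip limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider traveling waves in a horizontally infinite layer of viscous incompressible fluid, driven by a bulk force and a surface stress, with a nonlinear Navier-slip or no-slip condition at the bottom. In dimension $n\ge3$ the existing theory requires surface tension. We remove this requirement for small data whose local Sobolev norms are summable along the direction of travel. The estimates are uniform as the surface tension and the slip parameter vanish, and the solutions converge strongly in both limits, with a linear rate. The summability exponent is sharp: for $n\ge3$ and zero surface tension, if $\ell^1$ is replaced by $\ell^{\sfp}$ with $1<\sfp\le2$, which includes the standard Sobolev spaces, then the data that admit a finite energy solution of any size form a meager set.
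\end{abstract}

\maketitle

\section{Introduction}

A force or stress that translates at constant speed over a layer of viscous fluid generates a traveling wave, provided that it is small in a Sobolev space. Leoni-Tice \cite{LT} proved this for the no-slip condition. Koganemaru-Tice \cite{KT} proved it for nonlinear Navier-slip conditions, and showed that for a linear slip law the waves converge weakly to the no-slip waves as the slip parameter vanishes. Both papers need positive surface tension when the dimension $n$ is at least three, so they do not cover pure gravity waves in physical space. The purpose of this paper is to treat that case. We show that the Sobolev space theorem is false there, no matter how many derivatives the data have, and that it becomes true once the data are summable in the direction of travel. We also upgrade the no-slip limit to strong convergence, with a rate, for nonlinear slip laws.

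\subsection{Problem formulation}

Let $n\ge2$ and $b>0$, and write $x=(x',x_n)\in\R^{n-1}\times\R$. For $\eta:\R^{n-1}\to(-b,\infty)$ set $\Omega_{b+\eta}=\{0<x_n<b+\eta(x')\}$, $\Sigma_{b+\eta}=\{x_n=b+\eta(x')\}$, and $\Sigma_0=\{x_n=0\}$. With density, viscosity, and gravity normalized to one, the traveling wave system of \cite{KT} reads
\begin{equation}\label{eq:main}
\begin{cases}
\dv S(q,v)+(v-\gamma e_1)\cdot\nabla v+(\nabla\eta,0)=\ff,\quad \dv v=0,&\text{in }\Omega_{b+\eta}\\
-\gamma\p_1\eta=v\cdot\cN,&\text{on }\Sigma_{b+\eta}\\
S(q,v)\cN=(-\sigma\mathcal H(\eta)I+\cT)\cN,&\text{on }\Sigma_{b+\eta}\\
\alpha\p_nv'=[A(v)]',\quad v_n=0,&\text{on }\Sigma_0.
\end{cases}
\end{equation}
The unknowns are the velocity $v$, the modified pressure $q$, and the free surface function $\eta$. Here $S(q,v)=qI-\D v$ with $\D v=\nabla v+(\nabla v)^T$, the normal is $\cN=(-\nabla\eta,1)$, and $\mathcal H(\eta)=\dv(\nabla\eta/\sqrt{1+\abs{\nabla\eta}^2})$. The data are a stress $\cT:\R^n\to\R^{n\times n}_{\mathrm{sym}}$ and a force $\ff:\R^n\to\R^n$. The parameters are the slip parameter $\alpha\ge0$, the speed $\gamma\ne0$, and the surface tension $\sigma\ge0$.

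The slip law $A:\R^n\to\R^n$ is fixed throughout. As in \cite{KT}, it is smooth and satisfies, for some $\theta>0$,
\begin{equation}\label{eq:A}
A(0)=0,\qquad A(w)\cdot w>0\text{ for }w\ne0,\qquad A(w)\cdot w\ge\theta\abs w^2\text{ for small }\abs w.
\end{equation}
Thus $\alpha=0$ is the no-slip condition. We write $\beta$ for the upper left $(n-1)\times(n-1)$ block of $DA(0)$, so that $\beta w\cdot w\ge\theta\abs w^2$ on $\R^{n-1}$.

\subsection{Previous work}

Theorem 1.1 of \cite{KT} solves \eqref{eq:main} for $\alpha>0$ and small Sobolev data when $\sigma>0$ or $n=2$. Theorem 1.2 of \cite{KT} gives the weak no-slip limit for linear $A$. The theory of \cite{LT} has also been extended to inclined and periodic layers \cite{KT0}, multiple layers \cite{STmulti}, stationary and slowly traveling waves \cite{STslow}, and compressible fluids \cite{STcomp}. More recently, Choi-Tice \cite{CT} treated heat conducting fluids and Banihashemi-Nguyen \cite{BN} constructed large periodic waves, in both cases with surface tension. Stevenson-Tice \cite{STshallow} studied the limit of vanishing surface tension for traveling waves of the shallow water equations. To our knowledge, neither existence nor nonexistence was known for \eqref{eq:main} with $\sigma=0$ and $n\ge3$.

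The closest existence result is that of Abergel-Bailly \cite{AB}. They constructed stationary flows down a three dimensional channel without surface tension, using weighted Sobolev spaces and the Nash-Moser theorem. Earlier, Bemelmans \cite{Bem} used a hard implicit function theorem for stationary fluid bodies. For the time dependent problem without surface tension, global solutions were constructed by Guo-Tice \cite{GT}, and the limit $\sigma\to0$ was studied by Tan-Wang \cite{TW}. For the no-slip limit in fixed domains we refer to Kelliher \cite{Kel} and Acevedo-Amrouche-Conca-Ghosh \cite{AACG}.

\subsection{Reformulation in a fixed domain}

Let $\Omega=\R^{n-1}\times(0,b)$ and $\Sigma_b=\{x_n=b\}$. Following Beale \cite{Beale}, we flatten with an extension of $\eta$ that gains half a derivative. Fix a monotone $\varphi\in C^\infty(\R)$ with $\varphi=0$ on $(-\infty,b/4]$ and $\varphi=1$ on $[3b/4,\infty)$. Fix $\varrho\in C_c^\infty(\R^{n-1})$ supported in $B(0,1/b)$ with $\int\varrho=1$. Set
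\[
\bar\eta(x)=\varphi(x_n)\int_{\R^{n-1}}\eta(x'-(b-x_n)z)\varrho(z)\,dz,\qquad \fF(x)=x+\bar\eta(x)e_n,\qquad J=1+\p_n\bar\eta,\qquad a=\frac{\nabla\bar\eta}{J}.
\]
If $\abs{\nabla\bar\eta}\le1/2$, then $\fF:\Omega\to\Omega_{b+\eta}$ is a diffeomorphism equal to the identity near $\Sigma_0$. A subscript $\cA$ on a differential operator means that each $\p_i$ is replaced by $\p_i-a_i\p_n$. For $u=v\circ\fF$ and $p=q\circ\fF$, the system \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:flat}
\begin{cases}
\dv_\cA S_\cA(p,u)+(u-\gamma e_1)\cdot\nabla_\cA u+(\nabla\eta,0)=\ff\circ\fF,\quad\dv_\cA u=0,&\text{in }\Omega\\
-\gamma\p_1\eta=u\cdot\cN,&\text{on }\Sigma_b\\
S_\cA(p,u)\cN=(-\sigma\mathcal H(\eta)I+\cT\circ\fF)\cN,&\text{on }\Sigma_b\\
\alpha\p_nu'=[A(u)]',\quad u_n=0,&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{Main results and discussion}

For $j\in\Z$ let $Q_j$ be the part of $\R^{n-1}$, $\Omega$, or $\R^n$ where $\abs{x_1-j}<1$. For a Sobolev space $B$ and $1\le\sfp\le\infty$ define
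\[
\norm f_{\ell^\sfp B}=\big\|(\norm f_{B(Q_j)})_{j\in\Z}\big\|_{\ell^\sfp},\qquad \cD^k_\sfp=\ell^\sfp H^{k+1}(\R^n;\R^{n\times n}_{\mathrm{sym}})\times\ell^\sfp H^k(\R^n;\R^n).
\]
Then $\ell^2H^k=H^k$, and $f\in\ell^1H^k$ whenever $\br{x_1}^\nu f\in H^k$ for some $\nu>1/2$.

Our first result holds in every dimension, with or without surface tension and slip. The solution space $\cW^r_\sigma$ is given in Definition~\ref{def:W}.

\begin{thm}[Proved later in Section~\ref{sec:exist}]\label{thm:1}
Let $n\ge2$ and $\N\ni r\ge n+10$, and let $\mathfrak P\subset[0,\infty)\times(\R\setminus\{0\})\times[0,\infty)$ be compact. There exist $\delta,\delta_0,C>0$ such that the following hold for $(\alpha,\gamma,\sigma)\in\mathfrak P$ and $d=(\cT,\ff)$ with $\norm d_{\cD^r_1}\le\delta_0$.
\begin{enumerate}
\item The system \eqref{eq:flat} has a unique solution with $\norm{(u,p,\eta)}_{\cW^r_\sigma}\le\delta$. It yields a classical solution to \eqref{eq:main}, and
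\[
\norm u_{H^{r+1/2}}+\norm p_{H^{r-1/2}}+\norm\eta_{H^{r-1/2}}+\norm\eta_{\ell^\infty H^r}+\norm{\sigma\eta}_{H^{r+1}}\le C\norm d_{\cD^r_1}.
\]
\item The map $(\alpha,\gamma,\sigma,d)\mapsto(u,p,\eta)\in H^{k+1}(\Omega)\times H^k(\Omega)\times H^k(\R^{n-1})$ is Lipschitz for $k=r-13/2$ and H\"older continuous for every $0\le k<r-1/2$.
\end{enumerate}
\end{thm}

In particular, as $(\alpha,\sigma)\to0$ the solutions converge to the no-slip pure gravity wave at the rate $O(\alpha+\sigma)$.

The second result shows that the exponent $\sfp=1$ cannot be raised. Recall from \cite{LT} the space $X^s(\R^{n-1})\supseteq H^s(\R^{n-1})$ of real tempered distributions with $\hat\eta\in L^1_{\mathrm{loc}}$ and
\[
\norm\eta_{X^s}^2=\int_{\abs\xi<1}\frac{\xi_1^2+\abs\xi^4}{\abs\xi^2}\abs{\hat\eta}^2\,d\xi+\int_{\abs\xi\ge1}\br\xi^{2s}\abs{\hat\eta}^2\,d\xi<\infty.
\]
We say that a solution to \eqref{eq:main} has \emph{finite energy} if
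\[
\eta\in X^1\cap W^{2,\infty},\qquad\inf(b+\eta)>0,\qquad v\in (H^2\cap L^\infty)(\Omega_{b+\eta}),\qquad q\in H^1(\Omega_{b+\eta}).
\]
No smallness is imposed. This class contains the solutions of \cite{KT} and of Theorem~\ref{thm:1}.

\begin{thm}[Proved later in Section~\ref{sec:non}]\label{thm:2}
Let $n\ge3$, $\sigma=0$, $\alpha\ge0$, $\gamma\ne0$, $k\in\N$, and $1<\sfp\le2$. The set of data for which \eqref{eq:main} has a finite energy solution is meager in $\cD^k_\sfp$. The same holds in the weighted space $\br{x_1}^{-\nu}\cD^k_2$ for $0\le\nu<1/2$.
\end{thm}

Taking $\sfp=2$, we see that the hypothesis ``$\sigma>0$ or $n=2$'' cannot be removed from the Sobolev space theorems of \cite{LT,KT}. Under that hypothesis no summability is needed, and our third result strengthens \cite[Theorem 1.2]{KT} in its original setting. For this result only, we use the conventions of \cite{KT}. We take $\bar\eta=\varphi(x_n)\eta(x')$, we add $x_n$-independent data $T$ and $f$ to $\cT\circ\fF$ and $\ff\circ\fF$, and we set
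\begin{gather*}
\cX^s=\{(u,p,\eta)\in H^{s+2}(\Omega)\times H^{s+1}(\Omega)\times X^{s+5/2}:u_n|_{\Sigma_0}=0\},\\
d=(\cT,T,\ff,f)\in\mathcal E^s=H^{s+3}(\R^n)\times H^{s+1/2}(\R^{n-1})\times H^{s+2}(\R^n)\times H^s(\R^{n-1}).
\end{gather*}

\begin{thm}[Proved later in Section~\ref{sec:alpha}]\label{thm:3}
Let $\N\ni s\ge1+\lfloor n/2\rfloor$, $\gamma\ne0$, and $\alpha_0>0$. Suppose that $\sigma>0$, or that $\sigma=0$ and $n=2$. There exist $\delta,\delta_0>0$ such that the following hold for $\norm d_{\mathcal E^s}\le\delta_0$.
\begin{enumerate}
\item For each $\alpha\in[0,\alpha_0]$ there is a unique solution $X_\alpha=(u_\alpha,p_\alpha,\eta_\alpha)$ with $\norm{X_\alpha}_{\cX^s}\le\delta$. The map $\alpha\mapsto X_\alpha$ is continuous on $[0,\alpha_0]$ in the norm of $\cX^s$.
\item If $s\ge2+\lfloor n/2\rfloor$, this map is Lipschitz into $\cX^{s-1}$.
\item As $\alpha\to0$ we have $u_\alpha'/\alpha\to\beta^{-1}\p_nu_0'$ in $L^2(\Sigma_0)$. Hence the rate $O(\alpha)$ cannot be improved unless $\p_nu_0'$ vanishes on $\Sigma_0$.
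\end{enumerate}
\end{thm}

We now describe the proofs. After the velocity and pressure are eliminated, $\eta$ solves an equation of the form
\[
-\gamma\p_1\eta+u'\cdot\nabla\eta+M(D)\eta=\cdots,\qquad \Re M(\xi)\asymp(1+\sigma\abs\xi^2)\abs\xi^2\br\xi^{-3}.
\]
This is elliptic precisely when $\sigma>0$ or $n=2$. Otherwise it is a transport equation in which $x_1$ plays the role of time and the damping has order $-1$. Such weak damping cannot absorb $\nabla u'$, which must instead be integrable in $x_1$. The idea of using the time integrability of a low norm of $u$ to control the highest norm of $\eta$ is familiar from the dynamic problem \cite{GT}. Here we obtain the integrability from $\ell^1$ bounds for the linear problem, and the nonlinear estimates close because a product of two $\ell^2$ sequences is summable. No derivatives are lost, so no Nash-Moser iteration is needed.

For Theorem~\ref{thm:2} we impose a weak flow that converges toward $\{x_2=0\}$ at a rate $\kappa$ over a distance $L$. This costs $\kappa L^{1/\sfp}$ in the data but amplifies short surface ripples by $e^{\kappa L}$, and gravity is too weak to flatten them. The mechanism is related to the formation of cusps by converging viscous flows studied by Jeong-Moffatt \cite{JM}.

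We have not optimized the regularity indices in Theorem~\ref{thm:1}, and we do not treat $\gamma=0$ or the borderline weight $\nu=1/2$. The proof of Theorem~\ref{thm:2} uses both a bulk force and a non-isotropic stress.

\subsection{Notational conventions and outline of the article}

We write $x'=(x_1,y)$ with $y\in\R^{n-2}$, and $\xi=(\xi_1,\zeta)$ for the dual variable, normalized so that $\p_j$ has symbol $i\xi_j$. We set $\br\xi=(1+\abs\xi^2)^{1/2}$. On functions of $x'$ alone, $\nabla$, $\dv$, and $\Delta$ act in $x'$. We fix $0\le\chi\in C_c^\infty(-1,1)$ such that the functions $\chi_j=\chi(x_1-j)$ sum to one. Replacing $\norm f_{B(Q_j)}$ by $\norm{\chi_jf}_B$ gives an equivalent norm on $\ell^\sfp B$. We also fix a Fourier multiplier $P$ whose symbol is smooth, real, radial, equal to $0$ for $\abs\xi\le1/2$, and equal to $1$ for $\abs\xi\ge1$.

For $n\ge3$ let $\Pi_0$ be the Fourier projection onto $\abs\zeta>1$, and for $i\ge1$ let $\Pi_i$ be the projection onto $2^{-i}<\abs\zeta\le2^{1-i}$. In the manner of Chemin-Lerner \cite{CL} we set
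\[
\norm f_{\tl H^k}^2=\sum_{i\ge0}\norm{\Pi_if}_{\ell^1H^k}^2.
\]
For $n=2$ we set $\tl H^k=\ell^1H^k$. Derivatives, traces, and vertical integrals act on the $\ell^\sfp$ and $\tl$ spaces as they do on Sobolev spaces. In Sections~\ref{sec:stokes} through~\ref{sec:exist} all constants are uniform over $(\alpha,\gamma,\sigma)\in\mathfrak P$.

Sections~\ref{sec:stokes} and~\ref{sec:linear} contain the linear theory. Theorems~\ref{thm:1} and~\ref{thm:3} are proved in Section~\ref{sec:nonlinear}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:non}, which can be read independently. The appendix collects the properties of the function spaces.

\section{The $\gamma$-Stokes equations with stress boundary conditions}\label{sec:stokes}

For real $t\ge3/2$ we set
\begin{align*}
\UU^t&=\{(u,p)\in H^{t+1/2}(\Omega;\R^n)\times H^{t-1/2}(\Omega):u_n|_{\Sigma_0}=0\},\\
\FF^t&=H^{t-3/2}(\Omega;\R^n)\times H^{t-1/2}(\Omega)\times H^{t-1}(\Sigma_b;\R^n)\times H^t(\Sigma_0;\R^{n-1}),
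\end{align*}
and we define
\[
\cL(u,p)=\big(\dv S(p,u)-\gamma\p_1u,\ \dv u,\ S(p,u)e_n|_{\Sigma_b},\ (\beta u'-\alpha\p_nu')|_{\Sigma_0}\big).
\]
We complexify when convenient. The last factor of $\FF^t$ has the regularity of Dirichlet data, which is what permits estimates uniform in $\alpha$.

We use the following known facts. For $\alpha>0$ and $F\in\FF^t$, the equation $\cL U=F$ has a unique solution $U\in\UU^t$ \cite[Theorem 2.8]{KT}. For $\alpha=0$, the map $\cL:\UU^t\to\FF^t$ is an isomorphism; this is \cite[Section 2]{LT} after lifting the data on $\Sigma_0$. We write $\cS F=U$ in both cases. By \cite[Lemmas 2.2 and 2.3, Proposition 3.2]{KT} we also have the following.
\begin{enumerate}
\item[(K)] $\norm u_{H^1(\Omega)}\lesssim\norm{\D u}_{L^2(\Omega)}+\norm u_{L^2(\Sigma_0)}$.
\item[(D1)] Each $g\in L^2(\Omega)$ equals $\dv w$ for some $w$ with $w|_{\Sigma_0}=0$ and $\norm w_{H^1}\lesssim\norm g_{L^2}$.
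\item[(D2)] Each $h\in H^{1/2}\cap\dot H^{-1}$ equals $w_n|_{\Sigma_b}$ for some $w$ with $\dv w=0$, $w|_{\Sigma_0}=0$, and $\norm w_{H^1}\lesssim\norm h_{H^{1/2}\cap\dot H^{-1}}$.
\end{enumerate}
If $\cL(u,p)=(f,g,k,0)$, then for all $w\in H^1(\Omega)$ with $w_n|_{\Sigma_0}=0$,
\begin{equation}\label{eq:weak}
\int_\Omega\Big(\frac12\D u:\D\bar w-p\dv\bar w-\gamma\p_1u\cdot\bar w\Big)+\frac1\alpha\int_{\Sigma_0}\beta u'\cdot\bar w'=\int_\Omega f\cdot\bar w-\int_{\Sigma_b}k\cdot\bar w.
\end{equation}
When $\alpha=0$ we require $w|_{\Sigma_0}=0$ and omit the integral over $\Sigma_0$.

\begin{prop}\label{prop:stokes}
The operator $\cS$ is bounded $\FF^t\to\UU^t$, $\ell^1\FF^t\to\ell^1\UU^t$, and $\tl\FF^t\to\tl\UU^t$, uniformly in the parameters.
\end{prop}

\begin{proof}
For the first bound we follow \cite[Proposition 2.10]{KT}. When $\alpha=0$ it is uniform in $\gamma$ by continuity of inversion. Let $\alpha>0$ and $(u,p)=\cS F$ with $F=(f,g,k,l)$. We subtract a field $w$ with $w=(\beta^{-1}l,0)$ and $\p_nw=0$ on $\Sigma_0$ and $\norm w_{H^{t+1/2}}\lesssim\norm l_{H^t}$. This reduces us to $l=0$.

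Let $(\tilde u,\tilde p)$ be the image of $(u,p)$ under the multiplier $\br\xi^{t-1/2}1_{\abs\xi\le K}$. It satisfies \eqref{eq:weak} with the correspondingly modified data. Testing with $\tilde u$, and then with the field given by (D1) for $\tilde p$, we get
\[
\norm{\tilde u}_{H^1}^2\lesssim\norm F_{\FF^t}(\norm{\tilde u}_{H^1}+\norm{\tilde p}_{L^2}),\qquad\norm{\tilde p}_{L^2}\lesssim\norm{\tilde u}_{H^1}+\norm F_{\FF^t}.
\]
The first inequality uses (K) and the lower bound on $1/\alpha$. Letting $K\to\infty$ and taking traces gives $\norm{u'}_{H^t(\Sigma_0)}\lesssim\norm F_{\FF^t}$. Since $(u,p)$ solves the problem with $\alpha=0$ and data $(f,g,k,\beta u'|_{\Sigma_0})$, the first bound follows.

Next let $F$ be supported in $Q_j$, and let $\omega=\exp(\tau\br{x_1-j})$ with $0<\tau<1$. Then $\omega\cL\omega^{-1}=\cL+B$. The last component of $B$ is zero, and $\norm B_{\UU^t\to\FF^t}\lesssim\tau$. For a small fixed $\tau$ we can therefore define $Z=\cS(I+B\cS)^{-1}(\omega F)$, and $\norm Z_{\UU^t}\lesssim\norm F_{\FF^t}$. Since $\cL(\omega^{-1}Z)=F$, we have $\cS F=\omega^{-1}Z$, and so $\norm{\cS F}_{\ell^1\UU^t}\lesssim\norm F_{\FF^t}$. Summing over the pieces $\chi_jF$ of a general $F$ proves the second bound. The third follows because $\cS$ commutes with each $\Pi_i$.
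\end{proof}

For $(u,p)=\cS(0,0,\psi e_n,0)$, the map $\psi\mapsto-u_n|_{\Sigma_b}$ is translation invariant and bounded from $H^{t-1}$ to $H^t$. It is therefore a Fourier multiplier $m(D)$. The first assertion below is a version of \cite[Lemma 3.8]{KT}, whose argument we repeat to display the uniformity.

\begin{lem}\label{lem:m}
Let $\mu=\abs\xi^2\br\xi^{-3}$. Then $\abs m\lesssim\mu\lesssim\Re m$ and $\abs{\p_{\xi_1}m}\lesssim\br\xi^{-1}$.
\end{lem}

\begin{proof}
Taking $w=u$ in \eqref{eq:weak} gives $\norm u_{H^1}^2\lesssim\int\Re m\abs{\hat\psi}^2$. The trace theorem and the identity $u_n|_{\Sigma_b}=-\dv\int_0^bu'\,dx_n$ give $\int\mu^{-1}\abs{m\hat\psi}^2\lesssim\norm u_{H^1}^2$. Testing \eqref{eq:weak} with the field given by (D2) for $h=\mu(D)\psi$ gives $\int\mu\abs{\hat\psi}^2\lesssim\norm u_{H^1}^2$. Since $\psi$ is arbitrary, $\mu+\abs m^2/\mu\lesssim\Re m$ almost everywhere. This proves the first assertion.

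For small real $\tau$ we have $e^{-i\tau x_1}\cL e^{i\tau x_1}=\cL+B$ with $\norm B_{\UU^t\to\FF^t}\lesssim\abs\tau$. Hence $e^{-i\tau x_1}\cS e^{i\tau x_1}=\cS(I+B\cS)^{-1}=\cS+O(\tau)$ in operator norm. It follows that $\abs{m(\xi+\tau e_1)-m(\xi)}\lesssim\abs\tau\br\xi^{-1}$, which is the bound on the weak derivative.
\end{proof}

\section{Linear analysis with $\eta$}\label{sec:linear}

\subsection{Preliminaries}

For $0\le\ve\le1$ define
\[
M=(1+\sigma\abs\xi^2)m,\qquad\rho=-i\gamma\xi_1+M,\qquad\rho_\ve=\rho+\ve\br\xi^2.
\]
Lemma~\ref{lem:m} gives
\begin{equation}\label{eq:symbols}
\abs M\asymp\Re M\asymp\frac{\abs\xi^2}{\br\xi^3}+\sigma\frac{\abs\xi^2}{\br\xi},\qquad\abs{\rho_\ve}\gtrsim\abs{\xi_1}+\abs M+\ve\br\xi^2,\qquad\abs{\p_{\xi_1}\rho}\lesssim1+\sigma\br\xi.
\end{equation}
For the middle bound, note that $\Re\rho_\ve$ controls $\abs M+\ve\br\xi^2$ and that $\abs{\gamma\xi_1}\le\abs{\rho_\ve}+\abs M$.

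\begin{defn}\label{def:W}
For $\N\ni t\ge n+4$, the Banach spaces $Z^t_\sigma$ and $\cW^t_\sigma$ are defined by the norms
\begin{align*}
\norm\eta_{Z^t_\sigma}&=\norm\eta_{\ell^\infty H^t}+\norm\eta_{H^{t-1/2}}+\norm{\sigma\eta}_{H^{t+1}}+\norm{\nabla\eta}_{\tl H^{t-4}},\\
\norm{(u,p,\eta)}_{\cW^t_\sigma}&=\norm{(u,p)}_{\UU^t}+\norm{(u,p)}_{\tl\UU^{t-4}}+\norm\eta_{Z^t_\sigma}.
\end{align*}
\end{defn}

Since $t-9/2>n/2$, Lemma~\ref{lem:spaces} shows that
\begin{equation}\label{eq:low}
\norm{(u,\nabla u,p)}_{\ell^1L^\infty}+\norm{\nabla^2\eta}_{\ell^1L^\infty}\lesssim\norm{(u,p,\eta)}_{\cW^t_\sigma}.
\end{equation}
The next lemma is the source of this summability.

\begin{lem}\label{lem:rho}
Let $k\ge0$, $h\in\tl H^{k+3}$, $G\in\tl L^2$, and $z_\ve=\rho_\ve(D)^{-1}(Ph+(1-P)\dv G)$. Then, uniformly in $\ve\in[0,1]$,
\[
\norm{z_\ve}_{L^2}+\norm{\nabla z_0}_{\tl H^k}\lesssim\norm h_{\tl H^{k+3}}+\norm G_{\tl L^2}.
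\]
\end{lem}

\begin{proof}
For $\abs\xi\ge1/2$ we have $\abs{\rho_\ve}\gtrsim\br\xi^{-1}+\sigma\br\xi$. Thus $\abs{P/\rho_\ve}\lesssim\br\xi$ and $\abs{\p_{\xi_1}(P/\rho)}\lesssim\br\xi^2$, and Lemma~\ref{lem:spaces} handles the term with $h$. We may now take $h=0$.

Suppose that $n\ge3$. By the triangle inequality in $j$, translation invariance, and square summation in $i$, it suffices to show that $\norm{z_\ve}_{L^2}+\norm{\nabla z_0}_{\ell^1H^k}\lesssim1$ when $G=\Pi_iG$ is supported in $Q_0$ and $\norm G_{L^2}=1$. Only $i\ge1$ contributes. The support condition implies that
\[
g(\zeta)=\sup_{\xi_1}\big(\abs{\hat G}+\abs{\p_{\xi_1}\hat G}\big)(\xi_1,\zeta)\quad\text{satisfies}\quad\norm g_{L^2}\lesssim1.
\]
For $\abs\xi\le1$ we have $\abs{\rho_\ve}\gtrsim\abs{\xi_1}+\abs\zeta^2$. Therefore the bound on $z_\ve$ follows from
\begin{equation}\label{eq:integral}
\sup_{0<\abs\zeta\le1}\int_{-1}^1\frac{\xi_1^2+\abs\zeta^2}{\xi_1^2+\abs\zeta^4}\,d\xi_1\le2+\pi.
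\end{equation}

Choose a smooth partition of unity $\{\theta_l(\xi_1)\}_{0\le l\le2i}$ on $[-1,1]$ with $\abs{\theta_l'}\lesssim2^l$, such that $\theta_l$ is supported where $\abs{\xi_1}\asymp2^{-l}$ for $l<2i$, and where $\abs{\xi_1}\lesssim2^{-2i}$ for $l=2i$. On the support of $\theta_l(1-P)\hat G$ we have $\abs\rho\gtrsim2^{-l}$ and $\abs\xi\lesssim2^{-l}+2^{-i}$. Put $c_l=2^{-l}+2^{l-2i}$, and note that $2^{-i}\le c_l$. On this support the symbol $s_l=\theta_l(1-P)\xi\otimes\xi/\rho$ obeys
\[
\abs{s_l}\lesssim c_l,\qquad\abs{\p_{\xi_1}s_l}\lesssim2^lc_l.
\]
Its $\xi_1$-support has length $O(2^{-l})$, so
\[
\norm{s_l(D)G}_{H^k}\lesssim2^{-l/2}c_l,\qquad\norm{x_1s_l(D)G}_{H^k}\lesssim2^{l/2}c_l.
\]
Now \eqref{eq:carlson} with $L=2^l$ gives $\norm{s_l(D)G}_{\ell^1H^k}\lesssim c_l$. Since $\nabla z_0=-\sum_ls_l(D)G$ and $\sum_{l\le2i}c_l\le4$, we are done. For $n=2$ the same argument applies with $\zeta$ absent, all $l\ge0$, and $c_l=2^{-l}$.
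\end{proof}

\subsection{Construction of the free surface function}

The following is the central linear estimate.

\begin{prop}\label{prop:surface}
Let $\N\ni t\ge n+4$. There exists $\delta_1>0$ with the following property. Suppose that $V:\R^{n-1}\to\R^{n-1}$ satisfies
\begin{equation}\label{eq:V}
\norm V_{H^t}+\norm V_{\ell^1W^{1,\infty}}\le\delta_1.
\end{equation}
Then for $h\in\ell^1H^t$ and $G\in\tl H^{t+2}$ the equation
\begin{equation}\label{eq:surface}
\rho(D)z+P(V\cdot\nabla z)=Ph+\dv G
\end{equation}
has a unique solution $z\in H^1$, and $\norm z_{Z^t_\sigma}\lesssim Y:=\norm h_{\ell^1H^t}+\norm G_{\tl H^{t+2}}$.
\end{prop}

\begin{proof}
We replace $\rho$ by $\rho_\ve$. Implicit constants do not depend on $\ve\in[0,1]$.

\textbf{Step 1}: The basic estimate. Set
\[
\mathsf D(w)^2=\norm{\nabla w}_{H^{-3/2}}^2+\sigma\norm{\nabla w}_{H^{-1/2}}^2+\ve\norm w_{H^1}^2,\qquad\mathsf E(w)=\norm w_{\ell^\infty L^2}+\mathsf D(w).
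\]
We claim that if $w\in H^1$ solves $\rho_\ve(D)w+V\cdot\nabla w=g+\dv G_0$ with $g\in L^2$, then
\begin{equation}\label{eq:basic}
\mathsf E(w)^2\lesssim\int\abs g\abs w+\norm{G_0}_{H^{3/2}}^2.
\end{equation}
Pair the equation with $\phi w$, where $\phi=1$ or $\phi(x_1)=\int_{-\infty}^{x_1}\chi_j^2$. Since $\nabla(\phi w)=\phi\nabla w+\phi'we_1$, we have $\mathsf D(\phi w)\lesssim\mathsf E(w)$. The transport term equals $-\frac12\int\dv(\phi V)w^2$. Hence the terms containing $V$, $g$, and $G_0$ are bounded by a multiple of
\[
\mathsf R=\delta_1\mathsf E(w)^2+\int\abs g\abs w+\norm{G_0}_{H^{3/2}}\mathsf E(w).
\]
For $\phi=1$, \eqref{eq:symbols} gives $\mathsf D(w)^2\lesssim\mathsf R$. For the other choice of $\phi$, the term $-\gamma\p_1w$ contributes $\frac\gamma2\norm{\chi_jw}_{L^2}^2$, and the term with $M+\ve\br\xi^2$ is $O(\mathsf D(w)\mathsf D(\phi w))$. Thus
\[
\norm{\chi_jw}_{L^2}^2\lesssim\mathsf D(w)\mathsf E(w)+\mathsf R.
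\]
Taking the supremum in $j$ and combining the two bounds, we find $\mathsf E(w)^2\lesssim\mathsf R$. For small $\delta_1$ this gives \eqref{eq:basic}.

\textbf{Step 2}: Higher derivatives. Suppose that $z\in H^{t+2}$ solves $\rho_\ve(D)z+P(V\cdot\nabla z)=h_0+\dv G$. Equivalently,
\[
\rho_\ve(D)z+V\cdot\nabla z=h_0+\dv G+(1-P)\big(\dv(Vz)-z\dv V\big).
\]
By Lemma~\ref{lem:spaces}, the last term has $\ell^1H^t$ norm $\lesssim\delta_1\norm z_{\ell^\infty L^2}$. Put $\mathsf E_t=\sum_{\abs\nu\le t}\mathsf E(\p^\nu z)$. This controls $\norm z_{\ell^\infty H^t}$ and $\norm{\nabla z}_{H^{t-3/2}}$, and hence $\norm{\nabla z}_{\ell^2L^\infty}$. By \eqref{eq:tame} and \eqref{eq:comm},
\begin{equation}\label{eq:Vz}
\norm{V\cdot\nabla z}_{\ell^1H^{t-1}}+\sum_{\abs\nu\le t}\norm{[\p^\nu,V\cdot\nabla]z}_{\ell^1L^2}\lesssim\delta_1\mathsf E_t.
\end{equation}
We apply \eqref{eq:basic} to each $\p^\nu z$, use $\int\abs g\abs w\lesssim\norm g_{\ell^1L^2}\norm w_{\ell^\infty L^2}$, and absorb the terms with $\delta_1$. The result is
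\begin{equation}\label{eq:high}
\mathsf E_t^2\lesssim\sum_{\abs\nu\le t}\int\abs{\p^\nu h_0}\abs{\p^\nu z}+\norm G_{H^{t+3/2}}^2.
\end{equation}
The same argument with $\nu=0$ alone requires only $z\in H^1$. With $\ve=0$ it proves the uniqueness assertion.

\textbf{Step 3}: Existence for $\ve>0$. When $G=0$, \eqref{eq:high} gives $\ve\norm z_{H^{t+1}}\lesssim\norm{h_0}_{H^t}$. The equation and \eqref{eq:symbols} then give $\norm z_{H^{t+2}}\le C_\ve\norm{h_0}_{H^t}$. The same bound holds with $V$ replaced by $\tau V$ for $0\le\tau\le1$, and $\rho_\ve(D):H^{t+2}\to H^t$ is invertible. By the method of continuity, so is $\rho_\ve(D)+P(V\cdot\nabla)$. Hence the regularized version of \eqref{eq:surface} has a solution $z\in H^{t+2}$. By \eqref{eq:high} with $h_0=Ph$, it satisfies $\mathsf E_t\lesssim Y$.

\textbf{Step 4}: The surface tension estimate. Let $\abs\nu=t$ and $w=\p^\nu z$. By Steps 2 and 3, $\rho_\ve(D)w+V\cdot\nabla w=g$ with $\norm g_{L^2}\lesssim Y$. We pair this with $\sigma\abs Dw$. Symmetrizing on the Fourier side and using
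\[
\big|\,\abs\xi\tilde\xi-\abs{\tilde\xi}\xi\,\big|\le\abs\xi^{1/2}\abs{\tilde\xi}^{1/2}\abs{\xi-\tilde\xi},
\]
we obtain
\[
\sigma\Big|\int(V\cdot\nabla w)\abs Dw\Big|\lesssim\sigma\norm{\widehat{\nabla V}}_{L^1}\norm{\abs D^{1/2}w}_{L^2}^2\lesssim\sigma\norm{\nabla z}_{H^{t-1/2}}^2\lesssim Y^2.
\]
By \eqref{eq:symbols}, $\sigma\abs\xi\Re\rho_\ve\gtrsim\sigma^2\abs\xi^2$ for $\abs\xi\ge1$. The frequencies $\abs\xi\le1$ of $\nabla w$ are controlled by $\mathsf D(w)$. Thus $\sigma^2\norm{\nabla w}_{L^2}^2\lesssim Y^2+Y\sigma\norm{\nabla w}_{L^2}$, and so $\sigma\norm{\nabla^{t+1}z}_{L^2}\lesssim Y$.

\textbf{Step 5}: Low frequencies and the limit. We have
\begin{equation}\label{eq:rep}
z=\rho_\ve(D)^{-1}\big(P(h-V\cdot\nabla z+\dv G)+(1-P)\dv G\big).
\end{equation}
By \eqref{eq:Vz} and Lemma~\ref{lem:rho} with $k=t-4$, we get $\norm z_{L^2}\lesssim Y$. The first three terms of the $Z^t_\sigma$ norm are therefore $O(Y)$, uniformly in $\ve$. A weak limit in $H^{t-1/2}$ as $\ve\to0$ solves \eqref{eq:surface} and obeys the same bounds. It satisfies \eqref{eq:rep} with $\ve=0$, so Lemma~\ref{lem:rho} also gives $\norm{\nabla z}_{\tl H^{t-4}}\lesssim Y$.
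\end{proof}

\subsection{The full linear system}

Let $\cC\eta=((\nabla\eta,0),0,\sigma\Delta\eta\,e_n,0)$. If $(u,p)=-\cS\cC\eta$, then $\cL(u,p+\eta)=(0,0,(\eta-\sigma\Delta\eta)e_n,0)$. Consequently,
\begin{equation}\label{eq:response}
-u_n|_{\Sigma_b}=\dv\int_0^bu'\,dx_n=M(D)\eta\qquad\text{for }(u,p)=-\cS\cC\eta.
\end{equation}
In the following system the kinematic condition is written in transport form at high frequencies and in divergence form at low frequencies:
\begin{equation}\label{eq:linear}
\begin{cases}
\cL(u,p)+\cC\eta=F,\\
-\gamma\p_1\eta+P(V\cdot\nabla\eta-u_n|_{\Sigma_b})+(1-P)\dv\int_0^bu'\,dx_n=Ph+\dv G.
\end{cases}
\end{equation}

\begin{thm}\label{thm:linear}
Let $t,V,h,G$ be as in Proposition~\ref{prop:surface}. Let $F=F^1+F^2$ with $F^1\in\ell^1\FF^t$ and $F^2\in\tl\FF^{t+1}$. Then \eqref{eq:linear} has a unique solution in $\cW^t_\sigma$, and
\[
\norm{(u,p,\eta)}_{\cW^t_\sigma}\lesssim\norm{F^1}_{\ell^1\FF^t}+\norm{F^2}_{\tl\FF^{t+1}}+\norm h_{\ell^1H^t}+\norm G_{\tl H^{t+2}}.
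\]
\end{thm}

\begin{proof}
Let $w^1,w^2$ be the velocity components of $\cS F^1,\cS F^2$. The first equation says that $(u,p)=\cS F-\cS\cC\eta$. By \eqref{eq:response}, the second is then \eqref{eq:surface} for $\eta$, with $h$ and $G$ replaced by
\[
h+w_n^1|_{\Sigma_b}\qquad\text{and}\qquad G+\nabla\Delta^{-1}Pw_n^2|_{\Sigma_b}-(1-P)\int_0^b(w^1+w^2)'\,dx_n.
\]
Proposition~\ref{prop:stokes} and Lemma~\ref{lem:spaces} bound these in $\ell^1H^t$ and $\tl H^{t+2}$, respectively. Proposition~\ref{prop:surface} now provides a unique $\eta$ and its estimate. Finally, $\norm{\cC\eta}_{\FF^t}+\norm{\cC\eta}_{\tl\FF^{t-4}}\lesssim\norm\eta_{Z^t_\sigma}$, so Proposition~\ref{prop:stokes} gives the estimate for $(u,p)$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

\subsection{Preliminaries}

Write $X=(u,p,\eta)$ and $B=a\otimes\p_nu+\p_nu\otimes a$, so that $S_\cA:=S_\cA(p,u)=S(p,u)+B$. Apart from the kinematic condition, \eqref{eq:flat} reads $\cL(u,p)+\cC\eta=N(X,d)$, where
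\begin{align*}
N_1&=-\dv B+(\p_nS_\cA)a-\gamma a_1\p_nu-u\cdot\nabla u+(u\cdot a)\p_nu+\ff\circ\fF,\\
N_2&=a\cdot\p_nu,\\
N_3&=\big(-Be_n+S_\cA(\nabla\eta,0)+(\cT\circ\fF)\cN\big)|_{\Sigma_b}+\sigma(\Delta\eta\,e_n-\mathcal H(\eta)\cN),\\
N_4&=\big(\beta u'-[A(u',0)]'\big)|_{\Sigma_0}.
\end{align*}
Integrating $\dv v=0$ in the vertical variable shows that these equations imply
\begin{equation}\label{eq:flux}
u\cdot\cN|_{\Sigma_b}=-\dv\int_0^bJu'\,dx_n.
\end{equation}
Hence $u\cdot\cN=P(u_n-u'\cdot\nabla\eta)-(1-P)\dv\int_0^bJu'\,dx_n$ on $\Sigma_b$. It follows that \eqref{eq:flat} is equivalent to \eqref{eq:linear} with
\begin{equation}\label{eq:choice}
V=u'|_{\Sigma_b},\qquad F=N(X,d),\qquad h=0,\qquad G=G(X):=-(1-P)\int_0^bu'\p_n\bar\eta\,dx_n.
\end{equation}
Note that $N(0,0)=0$ and $G(0)=0$.

\begin{lem}\label{lem:N}
Let $t$ be an integer with $n+4\le t\le r$, and let $\delta>0$ be sufficiently small. If $X,\tilde X\in\cW^t_\sigma$ and $d,\tilde d\in\cD^r_1$ have norm at most $\delta$, then
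\[
\norm{N(X,d)-N(\tilde X,\tilde d)}_{\ell^1\FF^t}+\norm{G(X)-G(\tilde X)}_{\ell^1H^{t+2}}\lesssim\delta\norm{X-\tilde X}_{\cW^t_\sigma}+\norm{d-\tilde d}_{\cD^r_1}.
\]
\end{lem}

\begin{proof}
We first show that each term not involving $d$ is a bounded multilinear expression in at least two factors, each of which is a Lipschitz function of $X$ vanishing at $X=0$. This gives the estimate for these terms.

On $\Omega$ define
\[
\mathbb A=\ell^\infty H^{t-1/2}\cap H^{t-1},\qquad\mathbb G=H^{t-1/2}\cap\ell^1L^\infty.
\]
By Lemma~\ref{lem:products}, $\mathbb A$ is a Banach algebra, and multiplication is bounded
\begin{equation}\label{eq:two}
\mathbb A\times\mathbb G\to\ell^1H^{t-1/2}\subset\mathbb G,\qquad H^{t-3/2}\times H^{t-3/2}\to\ell^1H^{t-3/2}.
\end{equation}
Lemma~\ref{lem:ext} gives $\norm{\nabla\bar\eta}_{\mathbb A}\lesssim\norm\eta_{Z^t_\sigma}$. By the Neumann series, $\eta\mapsto a\in\mathbb A$ is Lipschitz near zero. By \eqref{eq:low}, the functions $u,\nabla u,p$ belong to $\mathbb G$. The first map in \eqref{eq:two} therefore places $B$, $N_2$, and $S_\cA\p_i\bar\eta$ for $i<n$ in $\ell^1H^{t-1/2}(\Omega)$. This handles $N_2$, the term $\dv B$, and, after taking traces, the first two terms of $N_3$. The second map in \eqref{eq:two} handles the other terms of $N_1$ that do not involve $\ff$. It also handles $G$, because $1-P$ is smoothing.

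The curvature term has the form $g(\nabla\eta)\,\sigma\nabla^2\eta$, with $g$ analytic near zero and $g(0)=0$. Here $\nabla\eta$ lies in the algebra $\ell^\infty H^{t-1}\cap H^{t-3/2}$, and $\sigma\nabla^2\eta\in H^{t-1}\cap\ell^1L^\infty$. By \eqref{eq:tame} the product lies in $\ell^1H^{t-1}$. By Taylor's formula, $N_4$ is a quadratic form in $u'|_{\Sigma_0}\in H^t$ whose coefficients are smooth functions of $u'$. Up to additive constants these coefficients are locally Lipschitz maps from $H^t$ to itself, so \eqref{eq:alg} places $N_4$ in $\ell^1H^t$.

For the data terms we write
\[
f\circ\fF-f\circ\tilde\fF=(\bar\eta-\bar{\tilde\eta})\int_0^1(\p_nf)\circ(\tau\fF+(1-\tau)\tilde\fF)\,d\tau.
\]
For $k\in\{t-1,t\}$, Lemma~\ref{lem:ext} and \eqref{eq:alg} then give
\[
\norm{f\circ\fF-\tilde f\circ\tilde\fF}_{\ell^1H^k(\Omega)}\lesssim\norm f_{\ell^1H^{k+1}}\norm{\eta-\tilde\eta}_{Z^t_\sigma}+\norm{f-\tilde f}_{\ell^1H^k}.
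\]
We use this with $k=t-1$ for $\ff$ and with $k=t$ for $\cT$. In the latter case we then take the trace and multiply by $\cN\in e_n+\ell^\infty H^{t-1}$, using \eqref{eq:alg}.
\end{proof}

\subsection{Solvability of the flattened system}\label{sec:exist}

We use the classical scheme of boundedness in a strong norm and contraction in a weaker one, as in Kato \cite{Kato}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $t=r-6\ge n+4$, and let $\mathscr B$ be the closed ball of radius $\delta$ in $\cW^r_\sigma$. The $\cW^r_\sigma$ norm is lower semicontinuous under $L^2$ convergence, so $\mathscr B$ is complete in the metric of $\cW^t_\sigma$. If $\delta$ is small and $X\in\mathscr B$, then $V=u'|_{\Sigma_b}$ satisfies \eqref{eq:V} at both levels $t$ and $r$, by \eqref{eq:low}.

Let $\Theta X$ be the solution to \eqref{eq:linear} with the choices \eqref{eq:choice}. For $\delta_0\le\delta$, Theorem~\ref{thm:linear} and Lemma~\ref{lem:N} give
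\begin{equation}\label{eq:self}
\norm{\Theta X}_{\cW^r_\sigma}\le C_0\big(\delta\norm X_{\cW^r_\sigma}+\norm d_{\cD^r_1}\big).
\end{equation}
Thus $\Theta$ maps $\mathscr B$ to itself if $C_0\delta\le1/2$ and $C_0\delta_0\le\delta/2$.

Let $X,\tilde X\in\mathscr B$, and let $\tilde\eta^+$ be the last component of $\Theta\tilde X$. The difference $\Theta X-\Theta\tilde X$ solves \eqref{eq:linear} with $V=u'|_{\Sigma_b}$ and
\[
F=N(X,d)-N(\tilde X,d),\qquad G=G(X)-G(\tilde X),\qquad h=-(u'-\tilde u')|_{\Sigma_b}\cdot\nabla\tilde\eta^+.
\]
By \eqref{eq:alg}, $\norm h_{\ell^1H^t}\lesssim\norm{u-\tilde u}_{H^{t+1/2}}\norm{\tilde\eta^+}_{H^{t+1}}\lesssim\delta\norm{X-\tilde X}_{\cW^t_\sigma}$. Theorem~\ref{thm:linear} and Lemma~\ref{lem:N} at level $t$ now show that $\Theta$ is a contraction for small $\delta$. Its fixed points are exactly the solutions to \eqref{eq:flat} in $\mathscr B$. The estimate in the first item follows from \eqref{eq:self}. By Sobolev embedding the solution is classical and $\abs{\nabla\bar\eta}\le1/2$.

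For the second item, let $X$ and $\tilde X$ be the solutions for $(\alpha,\gamma,\sigma,d)$ and $(\tilde\alpha,\tilde\gamma,\tilde\sigma,\tilde d)$, and put $\lambda=\abs{\alpha-\tilde\alpha}+\abs{\gamma-\tilde\gamma}+\abs{\sigma-\tilde\sigma}$. We may assume that $\sigma\le\tilde\sigma$, so that $\norm{\tilde X}_{\cW^r_\sigma}\le\delta$. Then $\tilde X$ solves \eqref{eq:linear} and \eqref{eq:choice} for the parameters $(\alpha,\gamma,\sigma)$ and the data $\tilde d$, once $F^1+F^2$ is added to $F$ and $G^1$ is added to $G$, where
\begin{align*}
F^1&=\big((\gamma-\tilde\gamma)\tilde a_1\p_n\tilde u,\ 0,\ (\tilde\sigma-\sigma)g(\nabla\tilde\eta)\nabla^2\tilde\eta,\ 0\big),\\
F^2&=\big((\tilde\gamma-\gamma)\p_1\tilde u,\ 0,\ (\sigma-\tilde\sigma)\Delta\tilde\eta\,e_n,\ (\tilde\alpha-\alpha)\p_n\tilde u'|_{\Sigma_0}\big),\\
G^1&=(1-\gamma/\tilde\gamma)\int_0^b\tilde J\tilde u'\,dx_n.
\end{align*}
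Here $g$ is as in the proof of Lemma~\ref{lem:N}, and $\dv G^1=(\tilde\gamma-\gamma)\p_1\tilde\eta$ by \eqref{eq:flux}. Since $\tilde u\in\tl H^{t+5/2}$ and $\nabla\tilde\eta\in\tl H^{t+2}$, the trace theorem and \eqref{eq:alg} give
\[
\norm{F^1}_{\ell^1\FF^t}+\norm{F^2}_{\tl\FF^{t+1}}+\norm{G^1}_{\tl H^{t+2}}\lesssim\lambda.
\]
Estimating the difference as before, we obtain
\[
\norm{X-\tilde X}_{\cW^t_\sigma}\lesssim\delta\norm{X-\tilde X}_{\cW^t_\sigma}+\lambda+\norm{d-\tilde d}_{\cD^r_1}.
\]
For small $\delta$ this proves the Lipschitz bound, since $t-1/2=r-13/2$. Interpolation with the first item gives the H\"older bound.
\end{proof}

\subsection{The limit $\alpha\to0$ for Sobolev data}\label{sec:alpha}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\cY^s$ be the space of pairs $(F,h)\in\FF^{s+3/2}\times H^{s+3/2}$ such that $h-\int_0^bg\,dx_n\in\dot H^{-1}$, where $g$ is the second component of $F$. The substitution $h\mapsto h-(1-P)\int_0^bg\,dx_n$ identifies $\cY^s$ with $\FF^{s+3/2}\times(H^{s+3/2}\cap\dot H^{-1})$. In particular $\cY^{s+1}$ is dense in $\cY^s$.

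Define $\Upsilon_\alpha X=(\cL(u,p)+\cC\eta,\ u_n|_{\Sigma_b}+\gamma\p_1\eta)$. Given $(F,h)\in\cY^s$, let $w$ be the velocity component of $\cS F$. The identity \eqref{eq:response} extends to $\eta\in X^{s+5/2}$ by density, so $\Upsilon_\alpha X=(F,h)$ is equivalent to
\[
(u,p)=\cS(F-\cC\eta),\qquad\rho(D)\eta=w_n|_{\Sigma_b}-h=\int_0^bg\,dx_n-h-\dv\int_0^bw'\,dx_n.
\]
The right side of the second equation is bounded in $H^{s+3/2}\cap\dot H^{-1}$. By \eqref{eq:symbols}, $\abs\rho\gtrsim\abs{\xi_1}+\abs\xi^2$ for $\abs\xi\le1$. Since $\sigma>0$ or $n=2$, we also have $\abs\rho\gtrsim\abs\xi$ for $\abs\xi\ge1$. Hence there is a unique solution $X=\mathcal R_\alpha(F,h)\in\cX^s$, and $\mathcal R_\alpha:\cY^s\to\cX^s$ is bounded uniformly in $\alpha\in[0,\alpha_0]$. This holds for every $s\ge0$.

If $\tilde u$ is the velocity component of $\mathcal R_{\tilde\alpha}(F,h)$, then
\[
(\mathcal R_\alpha-\mathcal R_{\tilde\alpha})(F,h)=(\alpha-\tilde\alpha)\mathcal R_\alpha\big((0,0,0,\p_n\tilde u'|_{\Sigma_0}),0\big).
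\]
Therefore, for every $s\ge1$,
\begin{equation}\label{eq:resolvent}
\norm{\mathcal R_\alpha-\mathcal R_{\tilde\alpha}}_{\cY^s\to\cX^{s-1}}\lesssim\abs{\alpha-\tilde\alpha}.
\end{equation}
By density and the uniform bound, $\alpha\mapsto\mathcal R_\alpha(F,h)\in\cX^s$ is continuous for each $(F,h)\in\cY^s$.

Multiply the divergence equation by $J$ and write the nonlinear system as $\Upsilon_\alpha X=\mathcal M(X,d)$. The map $\mathcal M$ does not depend on $\alpha$. Its slip component $N_4$ is smooth with values in $H^{s+3/2}(\Sigma_0)$ and vanishes to second order at $X=0$. By \cite[Theorem 5.2 and Section 5.2]{KT}, the other components, together with the $\dot H^{-1}$ condition, define a $C^1$ map near the origin of $\cX^s\times\mathcal E^s$ whose $X$-derivative vanishes at the origin. Thus $\mathcal M$ is $C^1$ into $\cY^s$, with $\mathcal M(0,0)=0$ and $D_X\mathcal M(0,0)=0$.

For suitable $\delta$ and $\delta_0$ independent of $\alpha$, the map $\mathcal R_\alpha\mathcal M(\cdot,d)$ is therefore a $\frac12$-contraction of the closed $\delta$-ball of $\cX^s$. Its fixed points satisfy
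\[
\norm{X_\alpha-X_{\tilde\alpha}}_{\cX^s}\le2\norm{(\mathcal R_\alpha-\mathcal R_{\tilde\alpha})\mathcal M(X_{\tilde\alpha},d)}_{\cX^s}.
\]
This proves the first item. If $s\ge2+\lfloor n/2\rfloor$, the same inequality holds in $\cX^{s-1}$ after shrinking $\delta$ and $\delta_0$, and \eqref{eq:resolvent} gives the second item. Finally, on $\Sigma_0$ we have $\beta u_\alpha'=\alpha\p_nu_\alpha'+O(\abs{u_\alpha'}^2)$. The first item gives $u_\alpha'\to0$ in $L^\infty(\Sigma_0)$ and $\p_nu_\alpha'\to\p_nu_0'$ in $L^2(\Sigma_0)$, and the third item follows.
\end{proof}

\section{Nonexistence without summability}\label{sec:non}

In this section $n\ge3$ and $\sigma=0$, so $x_2$ is a horizontal variable. Reflection in $x_1$ changes the sign of $\gamma$ and preserves the class of laws \eqref{eq:A}. We may therefore assume that $c:=-\gamma>0$.

Fix an integer $R\ge2$. Let $\mathcal K_R\subset H^1(\R^n)\times L^2(\R^n)$ be the set of data for which there is a finite energy solution with
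\begin{equation}\label{eq:R}
1/R\le b+\eta\le R,\qquad\norm\eta_{W^{2,\infty}}+\norm v_{L^\infty}\le R.
\end{equation}
We will show that $\mathcal K_R$ is nowhere dense. Constants may depend on $R$ and on the fixed physical parameters, but not on the large parameter $L$ introduced next.

\subsection{A converging flow}

Put
\[
\kappa=\frac{(\log L)^2}{L},\qquad K=L^3,\qquad\ve=e^{-\kappa L/2}.
\]
Note that $\ve$ decays faster than any power of $L$. We choose the following functions.
\begin{itemize}
\item $\theta_0\in C_c^\infty(0,1)$ has integral one.
\item $\theta_1\in C_c^\infty(1,L+1)$ takes values in $[0,1]$, equals $1$ on $[2,L]$, and has each derivative bounded independently of $L$.
\item $\varphi_R\in C_c^\infty(0,\infty)$ equals $1$ near $[1/R,R]$.
\item $h\in C_c^\infty(\R^{n-2})$ equals $x_2$ for $\abs y\le1$ and satisfies $\p_2h\le1$. For instance, multiply $x_2$ by a radially nonincreasing cutoff.
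\item $\phi(y)=K^{-1}\vartheta(y)\sin(Kx_2)$, where $0\ne\vartheta\in C_c^\infty(\{\abs y<1\})$ is fixed.
\end{itemize}
For large $L$ the ripple $\psi_0=\p_2\phi$ satisfies
\begin{equation}\label{eq:ripple}
\norm{\psi_0}_{L^2}\asymp1,\qquad\norm{\psi_0}_{L^1}\lesssim1,\qquad\norm{\abs{D_2}^{-1/2}\psi_0}_{L^2}^2\le\norm\phi_{L^2}\norm{\psi_0}_{L^2}\lesssim K^{-1}.
\end{equation}
Define
\[
\Psi=\varphi_R(x_n)\big(c\kappa\theta_1(x_1)h(y)(x_n-b)+\ve\theta_0(x_1)\phi(y)\big),\qquad v_*=\p_2\Psi\,e_n-\p_n\Psi\,e_2.
\]
The field $v_*$ is divergence free and vanishes near $\Sigma_0$, and $\norm{\nabla v_*}_{L^\infty}\to0$ as $L\to\infty$. We let $d_*=(\cT_*,\ff_*)$, where
\[
\cT_*=S(0,v_*),\qquad\ff_*=\dv S(0,v_*)+(v_*+ce_1)\cdot\nabla v_*.
\]
These data are supported in the product of $[0,L+1]$ and a fixed compact set. Hence for every $k$,
\begin{equation}\label{eq:small}
\norm{d_*}_{\cD^k_\sfp}\lesssim_kL^{1/\sfp}(\kappa+\ve K^{k+2}),
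\end{equation}
which tends to zero if $\sfp>1$.

Let $\omega(x_1)=\min\{e^{2\kappa L},e^{-2\kappa x_1}\}$, so that $\omega'=-2\kappa\omega1_{\{x_1>-L\}}$. In the next two lemmas we consider data $d_*+(\tilde\cT,\tilde\ff)$, where $(\tilde\cT,\tilde\ff)\in H^1\times L^2$ satisfies
\begin{equation}\label{eq:rest}
\int_{\R^n}\omega\big(\abs{\tilde\cT}^2+\abs{\nabla\tilde\cT}^2+\abs{\tilde\ff}^2\big)\le\ve^2.
\end{equation}
Suppose that $(v,q,\eta)$ is a finite energy solution for such data and obeys \eqref{eq:R}. On $\Sigma_{b+\eta}$ we have $v_*\cdot\cN=\p_2[\Psi(x',b+\eta)]$. Thus $w=v-v_*$ solves
\begin{equation}\label{eq:w}
\begin{cases}
\dv S(q,w)+(v+ce_1)\cdot\nabla w+w\cdot\nabla v_*+(\nabla\eta,0)=\tilde\ff,\quad\dv w=0,&\text{in }\Omega_{b+\eta}\\
c\p_1\eta=c\kappa\theta_1\p_2(h\eta)+\ve\theta_0\psi_0+w\cdot\cN,&\text{on }\Sigma_{b+\eta}\\
S(q,w)\cN=\tilde\cT\cN,&\text{on }\Sigma_{b+\eta}\\
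\alpha\p_nw'=[A(w)]',\quad w_n=0,&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{A weighted energy estimate}

\begin{lem}\label{lem:energy}
For large $L$, the quantities
\[
E=\int_{\Omega_{b+\eta}}\omega(\abs w^2+\abs{\nabla w}^2),\qquad H=\int_{\{x_1>-L\}}\omega\eta^2\,dx'
\]
satisfy $E+\kappa H\lesssim\ve^2/\kappa$.
\end{lem}

\begin{proof}
Both quantities are finite, the second by Lemma~\ref{lem:X}.

\textbf{Step 1}: Local estimates. For a unit cube $Q\subset\R^{n-1}$ let $\Omega_Q=\Omega_{b+\eta}\cap(Q\times\R)$. By \eqref{eq:R} these columns are uniformly bi-Lipschitz images of a cube, so they are John domains with a uniform constant. Korn's inequality on such domains \cite{ADM} bounds the $H^1$ distance from $w$ to the rigid motions by $C\norm{\D w}_{L^2}$. A rigid motion is controlled by its trace on $Q\times\{0\}$. Therefore
\begin{equation}\label{eq:korn}
\norm w_{H^1(\Omega_Q)}\lesssim\norm{\D w}_{L^2(\Omega_Q)}+\norm w_{L^2(Q\times\{0\})}.
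\end{equation}

Extend $q|_{\Omega_Q}$ by zero to $Q\times(0,R)$, and then by a constant on $Q\times(R,R+1)$ so that its mean vanishes. This extension equals $\dv z$ for some $z\in H^1_0(Q\times(0,R+1))$ with $\norm z_{H^1}\lesssim\norm q_{L^2(\Omega_Q)}$. We test \eqref{eq:w} with $z$ on $\Omega_Q$ and use
\[
\int_{\Omega_Q}(\nabla\eta,0)\cdot z=\int_Q\eta\,(z\cdot\cN)|_{\Sigma_{b+\eta}}\,dx'-\int_{\Omega_Q}\eta\dv z.
\]
This gives
\[
\norm q_{L^2(\Omega_Q)}\lesssim\norm w_{H^1(\Omega_Q)}+\norm\eta_{L^2(Q)}+\norm{\tilde\ff}_{L^2(\Omega_Q)}+\norm{\tilde\cT}_{H^1(\Omega_Q)}.
\]
The weight $\omega$ is comparable to a constant on each cube, so summation yields
\begin{equation}\label{eq:pressure}
\int_{\Omega_{b+\eta}\cap\{x_1>-L\}}\omega q^2\lesssim E+H+\ve^2.
\end{equation}

\textbf{Step 2}: The energy identity. Let $\Phi=\int_0^{b+\eta}w'\,dx_n\in H^1(\R^{n-1})$, so that $\dv\Phi=-w\cdot\cN$. The field $v+ce_1$ is divergence free and tangent to both boundaries. Testing \eqref{eq:w} with $\omega w$ therefore gives
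\begin{multline}\label{eq:identity}
\frac12\int_{\Omega_{b+\eta}}\omega\abs{\D w}^2+\frac1\alpha\int_{\Sigma_0}\omega A(w)\cdot w+\int_{\R^{n-1}}\omega\nabla\eta\cdot\Phi\\
=\int_{\Omega_{b+\eta}}\omega'\Big(S(q,w)e_1\cdot w+\frac{v_1+c}2\abs w^2\Big)+\int_{\Omega_{b+\eta}}\omega(\tilde\ff-w\cdot\nabla v_*)\cdot w-\int_{\R^{n-1}}\omega\,(\tilde\cT\cN\cdot w)|_{\Sigma_{b+\eta}}.
\end{multline}
If $\alpha=0$, the integral over $\Sigma_0$ is absent and $w|_{\Sigma_0}=0$. If $\alpha>0$, then $\abs w=\abs v\le R$ on $\Sigma_0$, so $A(w)\cdot w\gtrsim\abs w^2$ there by \eqref{eq:A}. In either case \eqref{eq:korn} shows that the first two terms control $E$. By \eqref{eq:rest} and \eqref{eq:pressure}, the right side is at most a multiple of
\[
(\kappa+\norm{\nabla v_*}_{L^\infty})E+\kappa E^{1/2}H^{1/2}+\ve E^{1/2}.
\]

\textbf{Step 3}: The gravity term. On $\{x_1>\tau\}$ we move the gradient off $\eta$, replace $w\cdot\cN$ using the second line of \eqref{eq:w}, and integrate by parts once more. The boundary terms at $x_1=\tau$ are bounded by a multiple of $\omega(\tau)\int(\eta^2+\abs\eta\abs\Phi)(\tau,y)\,dy$. By Lemma~\ref{lem:X} they vanish as $\tau\to-\infty$. We obtain
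\begin{align*}
\int_{\R^{n-1}}\omega\nabla\eta\cdot\Phi&=\int_{\R^{n-1}}\Big(-\frac c2\omega'-\frac{c\kappa}2\omega\theta_1\p_2h\Big)\eta^2-\ve\int_{\R^{n-1}}\omega\theta_0\psi_0\eta-\int_{\R^{n-1}}\omega'\eta\Phi_1\\
&\ge\frac{c\kappa}2H-C\ve H^{1/2}-C\kappa E^{1/2}H^{1/2}.
\end{align*}
Inserting this into \eqref{eq:identity}, we find
\[
E+\kappa H\lesssim(\kappa+\norm{\nabla v_*}_{L^\infty})E+\kappa E^{1/2}H^{1/2}+\ve(E^{1/2}+H^{1/2}).
\]
Since $\kappa E^{1/2}H^{1/2}\le\kappa^{1/2}(E+\kappa H)$, the first two terms on the right are absorbed for large $L$. Young's inequality completes the proof.
\end{proof}

\subsection{Growth of the ripple}

\begin{lem}\label{lem:growth}
If $L$ is sufficiently large and \eqref{eq:rest} holds, then $d_*+(\tilde\cT,\tilde\ff)\notin\mathcal K_R$.
\end{lem}

\begin{proof}
Suppose otherwise, and let $w,\eta$ be as above. Define
\[
\Lambda(x_1)=\kappa\int_{-\infty}^{x_1}\theta_1,\qquad\psi(x_1,y)=\psi_0(e^{\Lambda(x_1)}x_2,x_3,\dots,x_{n-1}),\qquad I(x_1)=\int_{\R^{n-2}}\eta\psi\,dy.
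\]
Since $\Lambda\ge0$, the function $\psi$ is supported in $\abs y\le1$, where $h=x_2$. Hence $\p_1\psi=\kappa\theta_1h\p_2\psi$. Moreover $\psi=\psi_0$ for $x_1\le1$. The second line of \eqref{eq:w} then gives, for $-L<\tau<0$,
\begin{equation}\label{eq:I}
c\big(I(L)-I(\tau)\big)=\ve\norm{\psi_0}_{L^2}^2+\int_\tau^L\int_{\R^{n-2}}(w\cdot\cN)\psi\,dy\,dx_1.
\end{equation}
The first term on the right is comparable to $\ve$. We show that the other three terms are $o(\ve)$ for a suitable $\tau$.

First, $\Lambda(x_1)\ge\kappa(x_1-2)$ for $x_1\le L$. By \eqref{eq:R} and \eqref{eq:ripple},
\[
\abs{I(L)}\le Re^{-\Lambda(L)}\norm{\psi_0}_{L^1}\lesssim\ve^2.
\]
Second, $\omega\gtrsim\ve^{-4}$ on $(-L,-L+1)$, and $H\lesssim\ve^2/\kappa^2$ by Lemma~\ref{lem:energy}. We can therefore choose $\tau$ in this interval with
\[
\abs{I(\tau)}\lesssim\norm{\eta(\tau,\cdot)}_{L^2}\lesssim\ve^3/\kappa.
\]
Third, $\norm{\omega^{1/2}w}_{H^1(\Omega_{b+\eta})}^2\lesssim E$, and $\cN$ is bounded in $W^{1,\infty}$. The trace theorem gives $\norm{\omega^{1/2}w\cdot\cN}_{H^{1/2}(\R^{n-1})}^2\lesssim E$. On the other hand, scaling in $x_2$ and \eqref{eq:ripple} show that for $\abs{x_1}\le L$,
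\[
\omega(x_1)^{-1}\norm{\abs{D_2}^{-1/2}\psi(x_1,\cdot)}_{L^2}^2=e^{2\kappa x_1-2\Lambda(x_1)}\norm{\abs{D_2}^{-1/2}\psi_0}_{L^2}^2\lesssim K^{-1}.
\]
By Cauchy-Schwarz and Lemma~\ref{lem:energy}, the double integral in \eqref{eq:I} is bounded by a multiple of
\[
(EL/K)^{1/2}\lesssim\ve\big(L/(\kappa K)\big)^{1/2}\le\ve L^{-1/2}.
\]
These three bounds contradict \eqref{eq:I} for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\cD$ be one of the data spaces in the statement. It embeds continuously in $H^1\times L^2$, and $C_c^\infty$ is dense in it. Fix $d_0\in C_c^\infty$ and set $d_L=d_0+d_*(\cdot+2Le_1)$. By \eqref{eq:small}, $d_L\to d_0$ in $\cD^k_\sfp$. In the weighted space the norm of $d_L-d_0$ is $O(L^{\nu+1/2}(\kappa+\ve K^{k+2}))$, which also tends to zero.

Let $\norm{d_1}_{H^1\times L^2}\le\ve^4$. The translate of $d_L+d_1$ by $2Le_1$ is $d_*+(d_0+d_1)(\cdot-2Le_1)$. For large $L$ the translate of $d_0$ is supported in $\{x_1\ge L\}$, where $\omega\le\ve^4$, and $\omega\le\ve^{-4}$ everywhere. The left side of \eqref{eq:rest} is therefore at most $C(d_0)\ve^4$, which is less than $\ve^2$ for large $L$. By Lemma~\ref{lem:growth} and translation invariance, $d_L+d_1\notin\mathcal K_R$.

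Thus every point of a dense subset of $\cD$ is a limit of interior points of $\cD\setminus\mathcal K_R$. This means that $\mathcal K_R\cap\cD$ is nowhere dense in $\cD$. Every finite energy solution satisfies \eqref{eq:R} for some integer $R$, so the solvable data form a meager set.
\end{proof}

\appendix

\section{Analysis tools}

Throughout, $O$ denotes $\R^{n-1}$ or $\Omega$, and all Sobolev indices are nonnegative.

\subsection{Embeddings and Fourier multipliers}

\begin{lem}\label{lem:spaces}
The following hold.
\begin{enumerate}
\item $\ell^1H^k(O)\hookrightarrow\tl H^k(O)\hookrightarrow H^k(O)$.
\item If $k>\frac12\dim O$, then $H^k(O)\hookrightarrow\ell^2L^\infty(O)$ and $\tl H^k(O)\hookrightarrow\ell^1L^\infty(O)$.
\item For $L\ge1$ we have the Carlson-Beurling type inequality
\begin{equation}\label{eq:carlson}
\norm f_{\ell^1H^k}\lesssim L^{1/2}\norm f_{H^k}+L^{-1/2}\norm{x_1f}_{H^k}.
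\end{equation}
\item If a symbol on $\R^{n-1}$ obeys $\abs s+\abs{\p_{\xi_1}s}\lesssim\br\xi^l$ for some $l\in\R$, then $s(D)$ is bounded $\ell^1H^{k+l}\to\ell^1H^k$ and $\tl H^{k+l}\to\tl H^k$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Pi_i$ are mutually orthogonal projections that commute with each $\chi_j$. The first item thus follows from Minkowski's inequality and $\ell^1\subset\ell^2$. The second follows from the Sobolev embedding on each slab, together with the Bernstein bound $\norm{\chi_j\Pi_if}_{L^\infty}\lesssim2^{-i(n-2)/2}\norm{\chi_j\Pi_if}_{H^k}$ when $n\ge3$.

For the third item, apply Cauchy-Schwarz separately to $\abs j\le2L$ and $\abs j>2L$. In the latter range use $\norm{\chi_jf}_{H^k}\lesssim\abs j^{-1}\norm{\chi_jx_1f}_{H^k}$. For the fourth, the triangle inequality and translation invariance reduce the $\ell^1$ bound to $f$ supported in $Q_0$. For such $f$ it follows from \eqref{eq:carlson} with $L=1$ and Plancherel's theorem. The $\tl$ bound follows because $s(D)$ commutes with $\Pi_i$.
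\end{proof}

\begin{lem}\label{lem:X}
If $n\ge3$ and $\eta\in X^1(\R^{n-1})$, then $\nabla\eta\in L^2$, and $x_1\mapsto\eta(x_1,\cdot)\in L^2(\R^{n-2})$ is continuous and tends to zero as $\abs{x_1}\to\infty$.
\end{lem}

\begin{proof}
The weight $W(\xi)$ in the $X^1$ norm is at least $\abs\xi^2$, which gives the first assertion. By \eqref{eq:integral}, $\int W^{-1}\,d\xi_1$ is bounded uniformly in $\zeta$. By Cauchy-Schwarz, $\zeta\mapsto\int\abs{\hat\eta}\,d\xi_1$ belongs to $L^2$. The second assertion now follows from the Riemann-Lebesgue lemma in $\xi_1$ and dominated convergence in $\zeta$.
\end{proof}

\subsection{Products and compositions}

\begin{lem}\label{lem:products}
For $k>\frac12\dim O$ and $1\le\sfp\le\infty$,
\begin{gather}
\norm{fg}_{\ell^1H^k}\lesssim\norm f_{H^k}\norm g_{H^k},\qquad\norm{fg}_{\ell^\sfp H^k}\lesssim\norm f_{\ell^\infty H^k}\norm g_{\ell^\sfp H^k},\label{eq:alg}\\
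\norm{fg}_{\ell^1H^k}\lesssim\norm f_{\ell^\infty H^k}\norm g_{\ell^1L^\infty}+\norm f_{\ell^2L^\infty}\norm g_{H^k}.\label{eq:tame}
\end{gather}
For an integer $t\ge1$ and $\abs\nu\le t$,
\begin{equation}\label{eq:comm}
\norm{[\p^\nu,V\cdot\nabla]z}_{\ell^1L^2}\lesssim\norm{\nabla V}_{\ell^1L^\infty}\norm z_{\ell^\infty H^t}+\norm{\nabla z}_{\ell^2L^\infty}\norm V_{H^t}.
\end{equation}
\end{lem}

\begin{proof}
The slabs $Q_j$ are translates of a fixed extension domain. On each of them we have the classical Moser estimates
\[
\norm{fg}_{H^k}\lesssim\norm f_{H^k}\norm g_{L^\infty}+\norm f_{L^\infty}\norm g_{H^k},\qquad\norm{[\p^\nu,V\cdot\nabla]z}_{L^2}\lesssim\norm{\nabla V}_{L^\infty}\norm z_{H^t}+\norm{\nabla z}_{L^\infty}\norm V_{H^t}.
\]
Sum over $j$ and apply H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:ext}
The map $\eta\mapsto\bar\eta$ is bounded from $\ell^\sfp H^k(\R^{n-1})$ to $\ell^\sfp H^{k+1/2}(\Omega)$. If $\N\ni t>1+n/2$ and $\norm{\nabla\bar\eta}_{H^{t-1}}$ is small, then $\norm{f\circ\fF}_{\ell^1H^k(\Omega)}\lesssim\norm f_{\ell^1H^k(\R^n)}$ for integers $0\le k\le t$.
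\end{lem}

\begin{proof}
At height $x_n$ the extension is the multiplier $\varphi(x_n)\hat\varrho((b-x_n)\xi)$. Since $\hat\varrho$ is a Schwartz function, the $l$-th vertical derivative of this multiplier has $L^2(0,b)$ norm $O(\br\xi^{l-1/2})$. Plancherel's theorem and interpolation give the first assertion for $\sfp=2$. It follows for all $\sfp$ because $\bar\eta|_{Q_j}$ depends only on the values of $\eta$ in $\{\abs{x_1-j}<2\}$.

The map $\fF$ preserves $x_1$, so it suffices to prove the second assertion on each slab. For $k=0$ it is a change of variables. The general case follows by induction from $\nabla(f\circ\fF)=(\nabla f)\circ\fF+((\p_nf)\circ\fF)\nabla\bar\eta$ and the inclusion $H^{t-1}\cdot H^{k-1}\subset H^{k-1}$.
\end{proof}

\end{document}
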